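# Replica symmetry breaking in the random field XY model at large connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

The XY model with ferromagnetic couplings in a random field is studied on random regular graphs of connectivity $C$. Numerical solutions of the cavity equations show a thin glassy region, which narrows as $C$ grows and is no longer seen for $C\gtrsim8$. We prove that replica symmetry is broken for every large $C$, over a range of fields that does not narrow. Let the fields be Gaussian with standard deviation $sC$ per component. If $s<\sqrt{2/\pi}$, the overlap has nonvanishing thermal fluctuations at all low enough temperatures. If $s>\sqrt{2/\pi}$, these fluctuations vanish. The threshold is $4/\pi$ times the field at which the fully connected ferromagnet orders, so the glassy region covers both the mean-field ferromagnet and part of the paramagnet. The same threshold holds for $\pm1$ couplings with any bias, and the result extends to other isotropic field densities.

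## Introduction

Whether a ferromagnet in a random field can become a glass is an old question. For scalar spins it cannot. Connected correlations are nonnegative, so the ferromagnetic susceptibility controls the spin glass one [KRZ10, KRSZ11], and Chatterjee proved that the thermal fluctuations of the overlap vanish in the Gaussian random field Ising model [Cha15]. For vector spins, positive couplings can produce negative correlations, as Parisi observed (see [KRSZ11]), and these arguments fail.

Lupo [Lup17] solved the cavity equations of the ferromagnetic random field XY model numerically on random regular graphs with $C=3$. He found a thin region of replica symmetry breaking (RSB) between the paramagnet and a marginally stable, replica symmetric ferromagnet, and asked how it shrinks with $C$. Lupo, Parisi and Ricci-Tersenghi [LPR19] found such a region for Gaussian fields too. For fields of fixed modulus they saw it become undetectable at $C\gtrsim8$, and left open whether it is empty at large finite $C$. To our knowledge, RSB has not been proved in this model for any $C$.

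We prove it for all large $C$, for fields with a density, and we find the limiting critical field. The statement concerns the Gibbs measure of the finite graph and assumes no cavity ansatz.

The following picture guides the proof. Rare spins have two almost degenerate orientations. A flip of one of them causes a small rotation, which crosses each edge with a factor $\cos(\theta_i-\theta_j)$ divided by the local field. Ferromagnetic order depends on the signed average of these factors, but the chance of triggering a distant flip depends on their absolute values. In a magnetized state, rotation invariance makes the signed average exactly critical, so the absolute one is supercritical. Replica symmetry would then force the rare flippable spins to span more edges than a sparse subgraph of a random graph can contain.

Several ingredients have precedents. The first-moment count of resonances parallels localization theory on trees [AAT73, AW13]. That replica symmetry implies the belief propagation (BP) equations of the cavity method [MP01] was proved for finite spin sets by Coja-Oghlan and Perkins [CP18]; we prove the version we need. We also use the Gumbel representation of a Gibbs distribution [MTM14].

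Section 1 defines the model and states the result. Section 2 derives the BP equations from replica symmetry, and Section 3 gives the constraint imposed by the graph. Section 4 shows that every zero-temperature BP solution violates this constraint at low field. Sections 5 and 6 complete the proofs for low and high fields.

## 1 The model

### 1.1 Hamiltonian and overlap

Let $G$ be a uniformly random simple $C$-regular graph on $N$ vertices. The spins $\sigma_i$ lie on the unit circle, and we write $e(x)=(\cos x,\sin x)$. The Hamiltonian is
$$
\mathcal H=-\sum_{(i,j)}J_{ij}\,\sigma_i\cdot\sigma_j-\sum_i h_i\cdot\sigma_i,\qquad h_i=C\xi_i .
$$
The couplings $J_{ij}=\pm1$ are i.i.d. with mean $\kappa$. The ferromagnet is $\kappa=1$ and the unbiased spin glass is $\kappa=0$. The $\xi_i\in\mathbb R^2$ are i.i.d. with a continuous, strictly positive density $\rho(\xi)=O(|\xi|^{-3})$. The factor $C$ is equivalent to the usual scaling of the couplings by $1/C$.

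For two replicas at temperature $T$, put
$$
q=\frac1N\sum_i\sigma_i\cdot\sigma_i',\qquad V_N=\mathbb E\big[\langle q^2\rangle-\langle q\rangle^2\big].
$$
Let $\Gamma_{ij}$ be the $2\times2$ connected correlation of $\sigma_i$ and $\sigma_j$. With the Frobenius norm,
$$
\langle q^2\rangle-\langle q\rangle^2=\frac1{N^2}\sum_{i,j}\Big(\|\Gamma_{ij}\|^2+2\langle\sigma_i\rangle\cdot\Gamma_{ij}\langle\sigma_j\rangle\Big).
$$
The second terms have a nonnegative sum. Hence
$$
V_N\to0\quad\Longleftrightarrow\quad N^{-2}\sum_{i,j}\mathbb E\|\Gamma_{ij}\|^2\to0 . \tag{1}
$$
This is the clustering property of a replica symmetric state.

### 1.2 The critical field

**Theorem 1.** *Fix $\kappa\in[-1,1]$. Let $\rho$ be rotation invariant, and put*
$$
\lambda=\frac2\pi\,\mathbb E\frac1{|\xi|}.
$$

*(a) Suppose $\lambda>1$. For every sufficiently large $C$ there is $T_0>0$ such that*
$$
\liminf_{N\to\infty}V_N>0\qquad\text{for all }0<T<T_0 .
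$$
*The same holds after adding a uniform field $C\bar\xi$, for any fixed, sufficiently small $\bar\xi$.*

*(b) Suppose $\lambda<1$ and $\rho$ is nonincreasing in $|\xi|$. For every sufficiently large $C$, $V_N\to0$ for all $0<T\le1$.*

The uniform field in (a) shows that the fluctuations are not an effect of rotation invariance.

For Gaussian $\xi$ with variance $s^2$ per component, $\lambda=\sqrt{2/\pi}/s$, so the threshold is $s=\sqrt{2/\pi}\approx0.798$. The paramagnetic solution of the fully connected ferromagnet loses stability only at $\mathbb E|\xi|^{-1}=2$, that is, at $s=\sqrt{\pi/8}\approx0.627$.

### 1.3 The rotational mode

For $\mu\in\mathbb R^2$ define
$$
\Phi(\mu)=\mathbb E\frac{\xi+\mu}{|\xi+\mu|},\qquad \chi_\mu(y)=\int_0^\infty\rho\big(a\,e(y)-\mu\big)\,da,
$$
$$
\Lambda(\mu)=\sup_{g}\frac{\iint\chi_\mu(x)\chi_\mu(y)\,|\cos(x-y)|\,g(x)g(y)\,dx\,dy}{\int\chi_\mu(y)\,g(y)^2\,dy},
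$$
where the supremum is over nonzero continuous $g\ge0$. We prove (a) for every density, isotropic or not, that satisfies
$$
\Lambda(\mu)>1\quad\text{for every solution of }\ \mu=\kappa\,\Phi(\mu). \tag{2}
$$

**Lemma 2.** *If $\rho$ is rotation invariant and $\lambda>1$, then (2) holds for $\rho$ and for its small translates.*

*Proof.* For $\mu=0$ we have $\chi_0\equiv\lambda/4$, and $g=1$ gives $\Lambda(0)\ge\lambda$.

Let $\mu\ne0$ be a solution, taken along $e(0)$, and put $f=\xi+\mu$. The derivative of $f/|f|$ is $(I-ff^{\mathsf T}/|f|^2)/|f|$, which is locally integrable. So $\Phi$ is continuously differentiable. Differentiating its covariance under rotations gives
$$
A:=\int\chi_\mu(y)\cos^2y\,dy=\mathbb E\frac{\cos^2(\arg f)}{|f|}=\frac{\Phi(\mu)\cdot\mu}{|\mu|^2}=\frac1\kappa .
$$
Since $A>0$, this implies $A\ge1$.

Take $g=|\cos|$, so that the denominator is $A$. The function $\cos x\cos y\cos(x-y)$ is negative on an open set, and $\chi_\mu>0$. Thus the numerator strictly exceeds
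$$
\iint\chi_\mu(x)\chi_\mu(y)\cos x\cos y\cos(x-y)\,dx\,dy\ \ge A^2 .
$$
Hence $\Lambda(\mu)>A\ge1$.

Finally, solutions have $|\mu|\le1$, and as the translation tends to zero they accumulate only at solutions for $\rho$. For fixed $g$, the quotient is continuous in $\mu$ and in the translation. So (2) persists. ∎

## 2 The BP equations

In this section we show that (1) forces the neighbourhood of a typical vertex to be described by a fixed point of the distributional BP equation.

Let $\eta_{i\to j}$ be the marginal of $\sigma_i$ when the edge $(i,j)$ is deleted. The message along that edge is
$$
u_{i\to j}(\sigma)=T\ln\int e^{J_{ij}\sigma\cdot\tau/T}\,\eta_{i\to j}(d\tau).
$$
Messages are 1-Lipschitz. We consider them up to additive constants, in the supremum norm, so they belong to a compact space. On a tree they satisfy
$$
u(\sigma)=T\ln\int\exp\Big\{\frac1T\Big[(h+J\sigma)\cdot\tau+\sum_{k=1}^{C-1}u_k(\tau)\Big]\Big\}\,d\tau. \tag{3}
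$$
As $T\to0$, this converges uniformly for bounded $h$ to
$$
u(\sigma)=\max_\tau\Big[(h+J\sigma)\cdot\tau+\sum_{k=1}^{C-1}u_k(\tau)\Big]. \tag{4}
$$

A law $P$ is a *fixed point* if $u$ has law $P$ whenever the $u_k$ are i.i.d. with law $P$ and independent of $J,h$. A fixed point defines a *BP tree*. This is the infinite $C$-regular tree with messages obeying the recursion, in which the messages entering any ball are i.i.d. with law $P$ and independent of the disorder inside it.

**Lemma 3.** *Fix $C$ and $T>0$, and suppose $V_N\to0$ along a subsequence. Along a further subsequence there is a random fixed point $P$ of (3) with the following property. For all $n$ and $R$, the balls of radius $R$ around $n$ independent uniform vertices, with their disorder and their internal and entering messages, converge in law to balls in $n$ BP trees with law $P$, independent given $P$.*

*Proof.* Take $n\ge2$, and order the edges leaving each ball at random. With probability tending to one, the balls are disjoint trees, no edge joins two of them, and the outer endpoints $x_1,\dots,x_L$ of the leaving edges are distinct. On this event, reattaching the $x_l$ in another order is a measure-preserving bijection.

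Delete the balls, set the fields $h_{x_l}$ to zero, and let $\nu$ be the resulting joint law of the spins $\sigma_{x_l}$. The distribution of $\nu$ is invariant under permutations of the coordinates. Moreover $\nu$ is independent of the $h_{x_l}$ and of the disorder in the balls. Pass to a subsequence along which, for all $n$ and $R$, these objects converge in law jointly with the empirical law $P_N$ of all the messages of $G$. Let $P$ be the limit of $P_N$.

In the original graph, the joint law of the $\sigma_{x_l}$ is proportional to
$$
\nu(d\sigma)\,\prod_{a=1}^n\Psi_a(\sigma)\,\exp\Big(\sum_l t_l\cdot\sigma_{x_l}\Big),\qquad t_l=h_{x_l}/T .
$$
Here $\Psi_a>0$ is the partition function of ball $a$, and it depends only on the spins attached to that ball.

Endpoints of different balls are asymptotically independent uniform vertices. By (1), their covariance vanishes in the limit. This covariance is continuous in $(\nu,\Psi,t)$, and $t$ has full support and is independent of $(\nu,\Psi)$. So almost surely the covariance vanishes for every $t$.

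The logarithm of the Laplace transform of $\nu\prod_a\Psi_a$ therefore has no mixed derivatives between different balls. Hence this measure is a product over the balls, and so is $\nu$. By permutation invariance, $\nu$ is also a product over every permuted partition. These partitions separate any two coordinates, so $\nu$ is the product of its one-spin marginals.

With a product boundary law, (3) is exact inside the balls. The entering messages are exchangeable and independent of the inner disorder. Letting $n\to\infty$, de Finetti's theorem makes them conditionally i.i.d. The first entering messages of the different balls are independent samples from $P_N$, so the conditional law is $P$.

Finally take $R=1$. A message from a random neighbour to the centre is also a sample from $P_N$, and it is given by (3). Thus $P$ is a fixed point. ∎

## 3 Soft spins on sparse random graphs

We now show that spins with two nearly optimal orientations are rare, and that a rare set cannot be too well connected.

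Put
$$
F_j(\tau)=h_j\cdot\tau+\sum_{k\in\partial j}u_{k\to j}(\tau).
$$
Call $j$ *$\delta$-soft* if $F_j>\max F_j-\delta$ at two points at distance greater than $1$. This is an open condition on the field and the messages. Below, $K$ denotes constants that depend only on $\rho$.

**Lemma 4.** *Let $F$ be upper semicontinuous on the circle, possibly taking the value $-\infty$ but not identically, and let $e$ be a unit vector. Consider the real $t$ for which $F(\tau)+t\,e\cdot\tau$ is within $\delta$ of its maximum at two points with $|(\tau-\tau')\cdot e|\ge1/2$. They form a set of measure at most $64\delta$.*

*Proof.* The maximum $\Omega(t)$ is convex, with slopes in $[-1,1]$. At such a $t$,
$$
\Omega(t+8\delta)+\Omega(t-8\delta)-2\Omega(t)\ge4\delta-2\delta=2\delta .
$$
The left side is nonnegative everywhere, and its integral is at most $2(8\delta)^2$. ∎

Two points at distance at least $1$ differ by at least $1/2$ in some coordinate. In a BP tree, $h_j$ is independent of the incoming messages. Hence
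$$
\mathbb P(j\text{ is }\delta\text{-soft})\le K\delta . \tag{5}
$$
This bound also holds for the closure of the event, and it is uniform in $T$ and $P$.

Given a set $S$ of vertices, call $v$ an *$R$-junction* if two self-avoiding paths of length $R$ leave $v$ by different edges and end in $S$.

**Lemma 5.** *For fixed $C$ and $R$ there is $\vartheta>0$ such that, with probability tending to one, every $S$ with $|S|\le\vartheta N$ has at most $2|S|+o(N)$ $R$-junctions.*

*Proof.* Let $D$ bound the size of a ball of radius $R$, and put $\zeta=1/(2D^2)$. In the pairing model, the expected number of $k$-sets spanning more than $(1+\zeta)k$ edges is at most $(K_C(k/N)^\zeta)^k$ when $k/N$ is small. For small $\vartheta$, the sum over $k\le D\vartheta N$ tends to zero. Conditioning on simplicity costs a constant factor, and there are $o(N)$ cycles of bounded length [Bol01].

Let $B$ be the $R$-neighbourhood of $S$, so $|B|\le D|S|$. In the graph induced on $B$, at most $\zeta|B|+o(N)$ components contain a cycle, since each such component is either larger than $1/\zeta$ or contains a short cycle. Apply the edge bound to the union of these components. It shows that deleting at most $2\zeta|B|+o(N)$ edges leaves a forest.

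Each deleted edge affects at most $D$ junctions, so at most $|S|+o(N)$ junctions are affected in total. Root the trees of the forest. At an unaffected junction, one of the two paths goes downward. That junction is therefore the $R$-th ancestor of a point of $S$, and there are at most $|S|$ such vertices. ∎

## 4 The limit of zero temperature

Mark each vertex independently with probability $\varepsilon$, and let $S$ be the set of marked $\delta$-soft vertices. For a fixed point $P$ of (4), let $p_P(R,\delta,\varepsilon)$ be the probability that the root of the BP tree is an $R$-junction.

Lemma 5 and (5) would allow only $O(\varepsilon\delta)$ junctions per vertex. The next result gives order $\delta$, however small $\varepsilon$ is.

**Proposition 6.** *Assume (2). For all sufficiently large $C$, every fixed point $P$ of (4) satisfies*
$$
c(P):=\inf_{\varepsilon>0}\ \liminf_{R\to\infty}\ \liminf_{\delta\to0}\ \frac{p_P(R,\delta,\varepsilon)}{\delta}>0 .
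$$

It suffices to take any sequence of fixed points with $C\to\infty$ and prove the claim along a subsequence. In this section $o(1)$ refers to that limit.

A *branch* consists of a vertex, its descendants and the edge to its parent. Given the parent's spin, a configuration of the branch is *optimal* if each spin is a maximizer in (4), given the spin of its own parent.

We use three elementary facts.

* **Monotonicity.** If $\tau$ maximizes $z\cdot\tau+F(\tau)$ and $\tau'$ maximizes $z'\cdot\tau+F(\tau)$, then $(z'-z)\cdot(\tau'-\tau)\ge0$.
* **Connectedness.** Suppose that, along a continuous path of fields, all maximizers lie in the union of two closed sets, and each set is visited. Then some field on the path has maximizers in both sets.
* **Linearity.** If all maximizers in (4), for all $\sigma$, lie within distance $d$ of $\tau_0$, then $u$ is within $d$ of $J\sigma\cdot\tau_0$, up to a constant.

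### 4.1 The mean field at large connectivity

**Lemma 7.** *Along a subsequence there is a solution of $\mu=\kappa\Phi(\mu)$ such that, for independent messages with law $P$,*
$$
\frac1C\sum_{k=1}^{C-2}u_k(\tau)\to\mu\cdot\tau
$$
*uniformly in $\tau$, in probability.*

*Proof.* By compactness, the mean messages converge along a subsequence to some $\bar u$. By equicontinuity and the law of large numbers, the averages converge uniformly to $\bar u$.

For almost every $\xi$, the function $\xi\cdot\tau+\bar u(\tau)$ has a unique maximizer $\tau(\xi)$, because its maximum is convex in $\xi$. Dividing the objective in (4) by $C$ shows that all its maximizers converge to $\tau(\xi)$ in probability, uniformly in $\sigma$.

By linearity, $\bar u(\sigma)=\mu\cdot\sigma$ with $\mu=\kappa\,\mathbb E\tau(\xi)$. It follows that $\tau(\xi)=(\xi+\mu)/|\xi+\mu|$, and so $\mu=\kappa\Phi(\mu)$. ∎

Call a group of $C-2$ children *typical* if their messages sum to $C\mu\cdot\tau$ up to an error $o(C)$. We choose this error so that the event has probability $1-o(1)$.

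### 4.2 A spin with two wells

In an orthonormal frame $(e_1,e_2)$, consider
$$
W(\tau)=|e_1+\tau|-\frac{e_1\cdot\tau}{\sqrt2}=\sqrt2-\sqrt2\Big(\Big|\cos\frac x2\Big|-\frac1{\sqrt2}\Big)^2,
$$
where $x$ is the angle from $e_1$ to $\tau$. Its maximizers are exactly $\pm e_2$.

Let $A_\pm$ be the closed arcs within angle $1/10$ of $\pm e_2$. Their distance exceeds $3/2$. Fix an absolute constant $0<\gamma<1$ such that any function within $\gamma$ of $W$ has all its maximizers in $A_+\cup A_-$.

The potential $W$ occurs in the tree. Call a vertex *pinned* if $|h|\ge L$. Its maximizers in (4) lie within $2C/L$ of $h/|h|$. For large $L$, its message is therefore as close to linear as we wish, whatever its descendants do.

Choose a child $k$ of $v$ and pin all children of $k$. If $h_k$ lies in a suitable small disc, the message of $k$ is close to $|e_1+\tau|$. Pin the other children of $v$ as well. Then $h_v\cdot\tau$ plus the messages of the children equals
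$$
W(\tau)+(h_v-h^\circ)\cdot\tau \tag{6}
$$
to any prescribed accuracy. Here $h^\circ$ depends only on the children, and $|h^\circ|\le C+1$. Since $\rho>0$, this arrangement has positive probability.

We next fix the remaining parameters. For $0<\alpha\le\gamma/100$, take a finite family $\mathcal I$ of disjoint closed arcs of equal length $\ell\le\alpha$, covering all of the circle except a length at most $\alpha$. Put
$$
\chi^\alpha(y)=\int_\alpha^{1/\alpha}\rho\big(a\,e(y)-\mu\big)\,da,
$$
$$
M(I,I')=(1-\alpha)^2\,\ell\,\min_{y\in I}\chi^\alpha(y)\,\Big(\min_{y\in I,\,x\in I'}|\cos(x-y)|-2\alpha\Big)_+ .
$$
The matrix $M$ is similar to a symmetric matrix whose Rayleigh quotients, as $\alpha\to0$, converge to those defining $\Lambda(\mu)$. By (2), we can fix $\alpha$ and $\mathcal I$ so that the Perron root $\lambda_*$ of $M$ exceeds $1$. We then take $C$ large.

**Definition.** A branch has an *$r$-flag at $y$* if it contains a marked vertex $j$, at depth $r$, with the following property. For any parent angles $x\in[y-\alpha,y]$ and $x'\in[y,y+\alpha]$, there are corresponding optimal configurations whose values of $\sigma_j$ are at distance at least $3/2$.

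Let $n_r(I)$ be the probability of an $r$-flag at some point of $I$. This event is closed in the fields and messages, and a flag position can be selected measurably.

**Lemma 8.** *For every $\varepsilon>0$ and $I\in\mathcal I$, $n_0(I)>0$.*

*Proof.* Let $y_0$ be the midpoint of $I$. Condition on the coupling $J$ to the parent, and choose $e_2=Je(y_0+\pi/2)$.

By (6), with positive probability the top vertex is marked and its objective at parent angle $x$ is
$$
W(\tau)+J\big(e(x)-e(y_0)\big)\cdot\tau
$$
up to an error much smaller than $\ell$. For $|x-y_0|\le2\alpha$, all maximizers lie in $A_+\cup A_-$. At the two ends of $I$ they lie in $A_-$ and in $A_+$, respectively. Hence some $y\in I$ has maximizers in both wells.

For $x<x'$ in this range, $J(e(x')-e(x))$ has positive scalar product with every $\tau_+-\tau_-$, where $\tau_\pm\in A_\pm$. By monotonicity, the maximizers lie in $A_-$ to the left of $y$ and in $A_+$ to its right. This is a $0$-flag. ∎

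### 4.3 Propagation along a branch

Suppose that $C-2$ children of $v$ are typical, and put $f=\xi_v+\mu$. The objective in (4) has the form
$$
z\cdot\tau+F(\tau),\qquad z=Cf+J\sigma,
$$
where $F$ depends only on the children and has oscillation $o(C)$. So we can choose $\omega\to0$, with $\omega C\to\infty$, such that
$$
|z|\ge\alpha C/2\quad\Longrightarrow\quad\text{all maximizers lie within angle }\omega\text{ of }\arg z. \tag{7}
$$

**Lemma 9.** *Condition on the children of $v$. Suppose that one has an $r$-flag at $y$ and the others are typical. The following bounds hold uniformly.*

*(i) Let $I'\in\mathcal I$ and $c=\min_{x\in I'}|\cos(x-y)|$. With probability at least*
$$
\frac\ell C\,(c-2\alpha)_+\big(\chi^\alpha(y)-o(1)\big),
$$
*the branch of $v$ has an $(r+1)$-flag in $I'$ and $|\arg f-y|\le3\omega$.*

*(ii) With probability at least $(\chi^\alpha(y)-o(1))/C$, both of the following hold. The message of $v$ is within $\alpha$ of a linear function. For any parent spins within angle $1/5$ of $e(y+\pi/2)$ and of $-e(y+\pi/2)$, respectively, there are optimal configurations in which the marked spin differs by at least $3/2$.*

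*Proof.* Use the components $\parallel$ and $\perp$ along $e(y)$ and $e(y+\pi/2)$. Write $f=(a,t)$, with $a\in[\alpha,1/\alpha]$ fixed for now.

Call $z$ *critical* if it has maximizers in both $[y-\alpha,y]$ and $[y,y+\alpha]$. By (7) and connectedness, each relevant line $z_\parallel=\text{const}$ contains a critical point with $|\arg z-y|\le2\omega$. All fields used below are within a bounded distance of such a point. Their directions are thus within $3\omega$ of $y$, and their maximizers are within $4\omega\le\alpha$ of $y$.

Let $\mathcal K=\{w:w_\perp>\alpha|w_\parallel|\}$. A chord from a point of $[y-\alpha,y]$ to a different point of $[y,y+\alpha]$ has positive scalar product with every $w\in\mathcal K$. By monotonicity:

> If $z$ is critical, then all maximizers for $z+w$ lie in $[y,y+\alpha]$ when $w\in\mathcal K$, and in $[y-\alpha,y]$ when $w\in-\mathcal K$.

For (i), assume $c>2\alpha$ and write $I'=[x_1,x_2]$. Suppose that $J\cos(x-y)>0$ on $I'$; the other sign is symmetric. Put $z(x,t)=Cf+Je(x)$, and choose $t_0$ so that $z(x_1,t_0)$ is critical. If
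$$
0<C(t_0-t)<(c-\alpha)\ell,
$$
then
$$
z(x_1,t)-z(x_1,t_0)\in-\mathcal K,\qquad z(x_2,t)-z(x_1,t_0)\in\mathcal K .
$$
By connectedness, $z(x_*,t)$ is critical for some $x_*\in I'$.

On $[x_*-\alpha,x_*+\alpha]$ we have $J\cos(x-y)>\alpha$. Hence $z(x,t)-z(x_*,t)$ lies in $\pm\mathcal K$ according to the sign of $x-x_*$. The optimal angle of $v$ therefore crosses $y$ as the parent's angle crosses $x_*$. The flag of the child gives a flag of $v$ at $x_*$.

The allowed values of $t$ form an interval of length $(c-\alpha)\ell/C$. On it, the density of $f$ is $\rho(a\,e(y)-\mu)+o(1)$. Integrating over $a$ proves (i).

For (ii), choose $t_0$ so that $C(a,t_0)$ is critical, and take $|C(t-t_0)|<1/2$. For the two groups of parent spins, $z-C(a,t_0)$ lies in opposite cones $\pm\mathcal K$. The optimal angles of $v$ lie on opposite sides of $y$, so the child's flag applies. All maximizers lie within $\alpha$ of $y$, which gives the linear approximation. Integrating over $a$ proves (ii). ∎

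**Lemma 10.** *There is an arc $I_*\in\mathcal I$ such that, for every $\varepsilon>0$, $n_r(I_*)\ge\alpha/C$ for all sufficiently large $r$.*

*Proof.* Fix $I\in\mathcal I$. Thin the flags in $I$ by independent coins, so that each child retains one with probability $n'=\min\{n_r(I),\alpha/C\}$.

By Bonferroni's inequality, the probability that some child retains a flag while the other children are typical is at least
$$
(C-1)\,n'(1-o(1))-\tfrac12C^2n'^2\ \ge\ (1-\alpha)\,Cn'.
$$
On this event select one such child and apply Lemma 9(i). The resulting events for different $I$ are disjoint, because they confine $\arg f$ to the $3\omega$-neighbourhoods of separated arcs. Therefore
$$
n_{r+1}(I')\ge\sum_{I\in\mathcal I}\min\{n_r(I),\alpha/C\}\,M(I,I').
$$

Take $\psi\ge0$ with $\psi M=\lambda_*\psi$ and $\max\psi=\psi(I_*)=1$. By Lemma 8, $n_0\ge x\psi$ for some $x>0$. Whenever $n_r\ge x\psi$ with $x\le\alpha/C$, the recursion gives $n_{r+1}\ge\lambda_*x\psi$. Since $\lambda_*>1$, the claim follows. ∎

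### 4.4 Joining two branches

*Proof of Proposition 6.* Choose $y_*\in I_*$, and define the wells $A_\pm$ with $e_2=e(y_*+\pi/2)$. Take $r$ large enough for Lemma 10.

Call a neighbour of the root a *switch* if its first child has an $r$-flag in $I_*$ and the conclusion of Lemma 9(ii) holds. A neighbour is a switch with probability at least some $c_1>0$, independent of $r$ and $\varepsilon$. Since $|y-y_*|\le\alpha$ for $y\in I_*$, Lemma 9(ii) applies to any pair of root spins in $A_+$ and $A_-$.

Require two specified neighbours of the root $v_0$ to be switches. Use the remaining neighbours for the construction (6), and absorb the linear parts of the two switch messages into $h^\circ$. Restrict the $e_1$ component of $h_{v_0}-h^\circ$ to a small interval around zero, and call its $e_2$ component $t$. Then
$$
F_{v_0}(\tau)=W(\tau)+t\,e_2\cdot\tau+\text{error},\qquad|\text{error}|\le\gamma/8,
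$$
up to a constant, with an error that does not depend on $t$.

For $|t|\le\gamma/2$, all maximizers lie in the wells. The difference
$$
\Delta(t)=\max_{A_+}F_{v_0}-\max_{A_-}F_{v_0}
$$
is 2-Lipschitz, negative at $t=-\gamma/2$ and positive at $t=\gamma/2$. For small $\delta$, we thus have $|\Delta(t)|<\delta$ on an interval of length at least $\delta/2$. The density of $h_{v_0}$ is bounded below on the bounded region involved. So the whole event has probability at least $c_2\delta$, with $c_2>0$ independent of $r$ and $\varepsilon$.

On this event, put the root at its best point in either well and complete the branches optimally. In any finite ball with its entering messages, both configurations have energy less than $\delta$ above the minimum. They can be chosen to differ by at least $3/2$ at the marked vertex of each switch.

For a vertex $j$ of the ball, $\max F_j-F_j(\tau)$ is the least excess energy compatible with $\sigma_j=\tau$. Both marked vertices are therefore $\delta$-soft, and the root is an $(r+2)$-junction. Hence $c(P)\ge c_2$. ∎

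## 5 The low-field region

We can now compare the tree with the graph.

*Proof of Theorem 1(a).* By Lemma 2, condition (2) holds. Fix $C$ large enough for Proposition 6. Suppose there are temperatures $T_n\to0$ at each of which $\liminf_NV_N=0$.

Lemma 3 gives random fixed points $P_n$ of (3). By compactness, a subsequence converges in law to a random $P$. Since (3) converges to (4), $P$ is almost surely a fixed point of (4). Restrict $\varepsilon$ and $\delta$ to reciprocals of integers in the definition of $c(P)$, and put
$$
c_*=\mathbb E\min\{c(P),1\}>0 .
$$

Choose $\varepsilon$ with $2K\varepsilon\le c_*/4$, where $K$ is the constant in (5). By Fatou's lemma, there is $R$ such that
$$
\mathbb E\,p_P(R,\delta,\varepsilon)\ge c_*\delta/2
$$
for all small $\delta$.

Let $Z$ be the number of $R$-junctions in $G$. Being a junction is an open condition. Taking $N\to\infty$ along the subsequences of Lemma 3, and then $n\to\infty$, gives
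$$
\liminf_n\,\liminf_N\ \mathbb EZ/N\ge c_*\delta/2 . \tag{8}
$$

On the other hand, apply Lemma 3 to one and to two vertices, and use (5). For every $n$,
$$
\limsup_N\mathbb E\frac{|S|}N\le K\varepsilon\delta,\qquad\limsup_N\mathbb E\Big(\frac{|S|}N\Big)^2\le(K\delta)^2 .
$$
Use Lemma 5 when $|S|\le\vartheta N$, and $Z\le N$ otherwise. This gives
$$
\limsup_N\ \mathbb EZ/N\le2K\varepsilon\delta+(K\delta/\vartheta)^2\le c_*\delta/4+(K\delta/\vartheta)^2 .
$$
For small $\delta$, this contradicts (8). ∎

## 6 The high-field region

We now prove Theorem 1(b), by showing that the root of a deep tree forgets every boundary condition. Write $\rho(\xi)=\rho(|\xi|)$. In this section $o(1)$ refers to $C\to\infty$, uniformly in $T\le1$ and in the depth.

Fix the spins at depth $n$ of a branch to arbitrary values $b$. Formula (3) defines its message $u^b$ on the whole unit disc, with $\nabla u^b=J\langle\tau\rangle$. Put
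$$
m_n=\mathbb E\sup_{b,\ |\sigma|\le1}e\cdot\nabla u^b(\sigma),\qquad
d_n=\mathbb E\sup_{b,b'}\big|\partial_x(u^b-u^{b'})(e(x))\big| .
$$
By isotropy, these do not depend on the unit vector $e$ or on $x$. All suprema may be taken over countable dense sets.

To treat $T>0$ by maximization, take a Poisson process on the circle times $\mathbb R$, with intensity $e^{-g}\,dx\,dg$. Let $Y(x)$ be the height of the point above $x$, or $-\infty$ if there is none. For continuous $F$, the maximizer of $F+TY$ is almost surely unique and has density proportional to $e^{F/T}$ [MTM14].

We use the same $Y$ for all $b$ and $\sigma$, and write $\tau^b$ for the resulting sample of the top spin. With probability $1-o(1)$, we have $Y\le\sqrt C$ everywhere and every arc of length $1/C$ contains a point with $Y\ge-\sqrt C$. On this event, $\tau^b$ maximizes the objective in (4) up to an error $O(\sqrt C+|\xi|)$.

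### 6.1 Decay of the mean field

Consider a branch of depth $n+1$. The suprema defining $m_n$ are independent for different children and 1-Lipschitz in $e$. By the law of large numbers, with probability $1-o(1)$ all the sums $U^b=\sum_ku_k^b$ are $Cm$-Lipschitz on the disc, where $m=m_n+o(1)$.

Let $\varphi\in[0,\pi]$ be the angle between $\tau^b$ and $\xi$. For $0<\varphi_0<\varphi$, compare $\tau^b$ with the point at angle $2\varphi_0-\varphi$ from $\xi$. Near-optimality gives
$$
2\sin(\varphi-\varphi_0)\,\big(|\xi|\sin\varphi_0-m\big)\le o(1)\,(1+|\xi|).
$$
For $|\xi|>m$, this implies $\varphi\le\arcsin(m/|\xi|)+o(1)$, outside a set of fields of probability $o(1)$. Averaging over the direction of $\xi$ yields
$$
m_{n+1}\le\mathbb E\,\Theta(m/|\xi|)+o(1),\qquad
\Theta(x)=\begin{cases}(x+\arcsin x)/\pi,&x<1,\\ 1,&x\ge1.\end{cases}
$$

The function $\Theta(x)-2x/\pi$ is nonnegative for $x\le\pi/2$ and nonpositive beyond. Since $\rho$ is nonincreasing,
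$$
\begin{aligned}
\mathbb E\,\Theta(m/|\xi|)-\lambda m
&=2\pi m^2\int_0^\infty\Big(\Theta(x)-\frac{2x}\pi\Big)\rho\Big(\frac mx\Big)\frac{dx}{x^3}\\
&\le2\pi m^2\rho\Big(\frac{2m}\pi\Big)\Big(\frac14-\frac1\pi\Big)\le0 .
\end{aligned}
$$
Here we used $\int_0^1(\arcsin x-x)x^{-3}dx=1-\pi/4$ and $\int_1^\infty(1-2x/\pi)x^{-3}dx=1/2-2/\pi$.

Thus $m_{n+1}\le\lambda m_n+o(1)$. Since $\lambda<1$, we have $m_n=o(1)$ for all $n\ge n_0(C)$.

### 6.2 Decay of the perturbations

Put
$$
D(x)=\sum_k\sup_{b,b'}\big|\partial_x(u_k^b-u_k^{b'})(e(x))\big|,
$$
so that $\mathbb ED(x)=(C-1)d_n$.

Let $I$ be an arc with centre $y$ and length at most $2\pi/3$. Write $h=a\,e(y)+t\,e(y+\pi/2)$, and let $X^b$ be the angle that maximizes the objective, including $TY$, over $I$. We claim that
$$
\int\sup_{b,b'}|X^b-X^{b'}|\,dt\le\frac1{\cos(|I|/2)}\int_ID . \tag{9}
$$

Indeed, on $I$ we can write $U^b=U_-+Q^b$, with $U_-$ independent of $b$ and $0\le(Q^b)'\le D$. Let $Q_+$ be a primitive of $D$. Every $X^b$ lies between the smallest maximizer $X_-$ for $U_-$ and the largest maximizer $X_+$ for $U_-+Q_+$.

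The difference of the two maximal values has $t$-derivative $\sin(X_+-y)-\sin(X_--y)$ almost everywhere. It takes values in an interval of length $\int_ID$. Integrating the derivative proves (9).

We first derive a rough bound. Cover the circle by six arcs of length $2\pi/3$, so that any two points at distance less than $1$ share an arc. For such pairs $\tau^b,\tau^{b'}$, apply (9). If instead $|\tau^b-\tau^{b'}|\ge1$, both points are within $\|D\|_1$ of the maximum for any fixed reference boundary condition, and Lemma 4 applies.

Put $\operatorname{diam}=\sup_{b,b'}|\tau^b-\tau^{b'}|$. Integrating over $h$, we obtain for any $\alpha>0$
$$
\mathbb E_h[\operatorname{diam}]\le\frac KC\|D\|_1,\qquad
\mathbb E_h\big[\operatorname{diam};\,|\xi|\le\alpha\big]\le\frac{K\alpha}C\|D\|_1 . \tag{10}
$$

Now take $n\ge n_0(C)$. Outside an exceptional event of probability $o(1)$, all the $U^b$ are $o(C)$-Lipschitz and $Y$ obeys the bounds above. Removing one child changes the Lipschitz bound by at most $1$. So, for each child, the exceptional event is contained in an event of probability $o(1)$ that is independent of that child.

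By (10), the exceptional event contributes $o(1)d_n$ to $d_{n+1}$, and the fields with $|\xi|\le\alpha$ contribute at most $K\alpha d_n$.

In the remaining case, all the $\tau^b$ lie within angle $o(1)$ of $\xi$. Split the directions of $\xi$ into equal sectors of width at most $\alpha$, with centres $y_l$. Let $I_l$ be the corresponding arcs, enlarged by a factor $1+\alpha$. For $\xi$ in sector $l$,
$$
\big|e(x+\pi/2)\cdot(\tau^b-\tau^{b'})\big|\le\big(|\cos(x-y_l)|+\alpha\big)\,|X^b-X^{b'}| .
$$
In this sector $a\ge0$, and the density of $h$ is at most $C^{-2}\rho(a/C)$. Also $\int_0^\infty\rho(a)\,da=\lambda/4$. By (9), the remaining case contributes at most
$$
(1+K\alpha)\,\frac\lambda4\sum_l\big(|\cos(x-y_l)|+\alpha\big)|I_l|\,d_n\le(\lambda+K\alpha)\,d_n .
$$

Altogether,
$$
d_{n+1}\le(\lambda+K\alpha+o(1))\,d_n .
$$
Choose $\alpha$ small and then $C$ large. It follows that $d_n\to0$.

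The rough bound (10) also applies at a root with $C$ children. Hence
$$
\mathbb E\sup_{b,b'}\big|\langle\sigma_0\rangle^b-\langle\sigma_0\rangle^{b'}\big|\to0\qquad(n\to\infty).
$$
In $G$, all but $o(N)$ vertices $i$ have a tree neighbourhood of any fixed radius $n$. For $j$ outside this neighbourhood, conditioning on its exterior bounds $\mathbb E\|\Gamma_{ij}\|$ by a constant times the last expectation. Letting $N\to\infty$ and then $n\to\infty$, (1) gives $V_N\to0$. ∎

## Conclusions and outlooks

The absence of RSB in scalar random field ferromagnets does not extend to XY spins. On random regular graphs of large connectivity, the boundary of the low-temperature glassy region tends to
$$
\frac2\pi\,\mathbb E|\xi|^{-1}=1
$$
for isotropic, radially nonincreasing field densities, whatever the bias of the couplings. For such fields the range in which RSB occurs does not shrink with $C$. It includes the ferromagnetic range, which the numerical studies at small $C$ described as replica symmetric and marginally stable.

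The proof gives no useful values for the required connectivity or for $T_0$. It does not cover $C=3$ or the case $\lambda=1$, and it does not determine the pattern of the symmetry breaking. It also needs a field density. It covers Gaussian fields and, in part (a), any small Gaussian smoothing of a fixed modulus, but not the exactly fixed modulus used in [Lup17].

The mechanism rests on rare spins with two wells that are coupled over long distances. We therefore expect $T_0$ to be very small at large $C$, which would explain why the phase was not seen numerically. Estimating $T_0$, and carrying the argument down to small connectivity, remain open.
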